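\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{teo}{Theorem}[section]
\newtheorem{lema}[teo]{Lemma}
\newtheorem{prop}[teo]{Proposition}
\newtheorem{coro}[teo]{Corollary}
\newcommand{\Gal}{{\rm Gal}}
\newcommand{\Frob}{{\rm Frob}}
\newcommand{\PSL}{{\rm PSL}}
\newcommand{\SL}{{\rm SL}}
\newcommand{\PGL}{{\rm PGL}}
\newcommand{\GL}{{\rm GL}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Zbar}{\overline{\mathbb{Z}}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\rb}{\bar{\rho}}
\newenvironment{proof}{\par\noindent{\bf Proof}: }{\hfill\rule{2mm}{2mm}\par\medskip}

\begin{document}
\title{{\bf A Short Proof of Base Change for $\GL(2)$}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof, with no computation of modular forms, that every holomorphic newform of weight at least $2$ and odd level admits a base change to every totally real field in which $2$ splits. The necessary chain of congruences is obtained from a positivity argument on a definite quaternion algebra.
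\end{abstract}

\section{Introduction}

Langlands established base change for $\GL(2)$ along solvable extensions (cf.\ [L]). For other totally real fields $F$, Hida and Maeda [HM] introduced a method based on congruences. One joins the given newform, by a chain of congruences, to a newform known to lift to $F$, and carries the lifting along the chain with Modularity Lifting Theorems (M.L.T.) over $F$. The difficulty is to find a chain in which an M.L.T.\ applies at every link.

Dieulefait found such a chain in [D1] for newforms of odd level $N$, when $F$ is Galois, the primes $2,3,7,11$ split in $F$, and $5$ splits in $F$ if $5\mid N$. In [D2] he removed all these conditions by means of a longer chain. Both chains are built link by link, lowering weight and level until they reach spaces small enough to be examined by computer. Clozel, Newton and Thorne [CNT] gave another proof of the general case, by analytic continuation on eigenvarieties.

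In this paper we show that the weight and level need not be brought into an explicit range. Once three supercuspidal primes have been added to the level in weight $2$, an M.L.T.\ applies to {\it every} congruence, in {\it every} characteristic. It is then enough to know that some chain exists, and this has a one-page proof. The outcome contains the main theorem of [D1]:

\begin{teo}\label{teo:main}
Let $F$ be a totally real number field in which $2$ splits completely, and let $f$ be a holomorphic newform of weight $k\geq 2$ and odd level $N$. Then $f$ is liftable to $F$: the restrictions to $G_F$ of its $\lambda$-adic Galois representations are those attached to a Hilbert modular form over $F$.
\end{teo}

The two hypotheses at $2$, which [D2] and [CNT] do not need, serve only to apply Kisin's $2$-adic M.L.T. The last section explains how to drop the one on the level.

\medskip
\noindent Remark: the closest earlier work is that of Dieulefait and Pacetti [DP]. They add a common good-dihedral prime, in the sense of Khare and Wintenberger [KW], to two forms, and propose to join the resulting forms through the connectedness of a Hecke algebra, proved by Mazur in prime level ([M], II.10.6). They obtain chains, but cannot ensure that an M.L.T.\ applies at each link. In the recent continuation [DG], over five real quadratic fields, the last links are still found by computer. Our Lemmas \ref{lema:raise} and \ref{lema:large} adapt arguments of [KW] and [DP], and the first and last steps of the proof (passage to weight $2$, Langlands--Tunnell) are as in [D1]. What we add is the use of several good-dihedral primes that protect one another, and connectedness with the types at these primes held fixed (Proposition \ref{prop:conn}). Like Mazur, we exclude idempotents in the Hecke algebra. Where he uses the irreducibility of the theta divisor, we use positivity, in the spirit of the Eichler--Kneser theorem on orthogonal decompositions of definite lattices (cf.\ [Kn]).

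\medskip
\noindent{\bf Notation}: $F$ is as in Theorem \ref{teo:main}, $F'$ is its Galois closure, and
$$B=\max\{60,\ [F':\Q]\}.$$
We write $G_K$ for the absolute Galois group of $K$, $I_\ell\subset G_{\Q_\ell}$ for inertia, $\chi$ for the cyclotomic character and $\PP(\rho)$ for the projectivization of $\rho$. The ring of all algebraic integers is $\Zbar\subset\C$. For each maximal ideal $\lambda\mid p$ of $\Zbar$ we fix an embedding $\overline{\Q}\to\overline{\Q}_p$ inducing it. A newform $h$, of any nebentypus, has Hecke eigenvalues $a_\ell(h)$ and Galois representations $\rho_{h,\lambda}$, with semisimplified reductions $\rb_{h,\lambda}$. Local-global compatibility ([C], [Sa]) is used freely. By Chebotarev's theorem, $h$ is liftable as soon as $\rho_{h,\lambda}|_{G_F}$ is modular for one $\lambda$.

\medskip
\noindent{\bf Definitions}:
\begin{enumerate}
\item A representation $\rb:G_\Q\to\GL(2,\overline{\F}_p)$ is {\it large} if the image of $\PP(\rb)$ contains a conjugate of a group $\PSL(2,\F_{p^r})$ of order greater than $B$. Then $p^r>5$, and this group is simple. A newform with a large residual representation does not have CM.
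\item Newforms $h,h'$ are {\it congruent} modulo $\lambda$ if $\rb_{h,\lambda}\simeq\rb_{h',\lambda}$. Borrowing a word from [D2], we call the congruence {\it safe} if this representation is large and both forms have weight $2$ and odd level.
\item The {\it type} of $h$ at a prime is the restriction to inertia of its Weil--Deligne parameter, together with the monodromy operator. Let $t$ be an odd prime, $q\equiv-1\pmod t$ a prime, and $\psi:\F_{q^2}^\times\to\Zbar^\times$ a character of order $t$, so that $\psi^q=\psi^{-1}\neq\psi$. View $\psi$ as a character of $I_q$ through class field theory for the unramified quadratic extension $\Q_{q^2}$ of $\Q_q$. We say that $h$ {\it has type $\psi$ at $q$} if its type there is $\psi\oplus\psi^{-1}$ with zero monodromy.
\end{enumerate}

\section{General Description of the Proof}

Forms with CM are liftable by automorphic induction (cf.\ [JL], \S12), so we suppose that $f$ does not have CM. Let $g$ be the newform of weight $2$ and level $11$, which does not have CM either. We will join $f$ to $g$, and $g$ is liftable thanks to its mod $3$ representation.

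In {\it Fase Uno} we pass to weight $2$ and raise the levels of $f$ and $g$ three times, so that they acquire the same supercuspidal types at primes $q_1,q_2,q_3$. This puts them in a common family $\cF$ of newforms. The original ramification is never removed.

In {\it Fase Dos} we show that all residual representations of all members of $\cF$ are large. Whatever the characteristic, the type at some $q_i$ survives reduction, and this forces a large image.

In {\it Fase Final} we show that $\cF$ is connected by congruences. We work on the definite quaternion algebra of discriminant $q_1q_2q_3$, where the types become characters. (Two primes would do for {\it Fase Dos}, but a definite algebra requires an odd number.) If $\cF$ were disconnected, projecting a delta function onto one component would produce an algebraic integer with all its conjugates strictly between $0$ and $1$.

\section{{\it Fase Uno}}

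The following statement collects the M.L.T.\ that we need.

\begin{teo}\label{teo:MLT}
Let $\rho:G_F\to\GL(2,\overline{\Q}_p)$ be continuous, totally odd and finitely ramified, with $\chi^{1-k}\det\rho$ of finite order. Suppose that $\rb$ is also the reduction of a representation $\rho_0$ attached to a Hilbert newform of parallel weight $2$, and that $\PP(\rb)(G_{F(\zeta_p)})$ contains a conjugate of $\PSL(2,\F_{p^r})$ with $p^r>5$. Then $\rho$ is modular in each of the following cases, where the local conditions are imposed at all places above $p$.
\begin{enumerate}
\item[(a)] $p>2$, $k=2$, and $\rho$ is potentially semistable with Hodge--Tate weights $\{0,1\}$.
\item[(b)] $p=2$ (which splits in $F$), $k=2$, and $\rho$ is Barsotti--Tate.
\item[(c)] $p\geq7$ is unramified in $F$, $2<k<p$, $\rho$ is crystalline with Hodge--Tate weights $\{0,k-1\}$, and $\rho_0$ is potentially Barsotti--Tate.
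\end{enumerate}
\end{teo}

Case (a) is [BD], Th\'eor\`eme 3.2.2, with the restrictions of $\rho$ as local lifts (cf.\ [FLS], \S2). It builds on work of Kisin, Gee, Barnet-Lamb and Geraghty. Case (b) is [Ki], Theorem 0.9. Case (c) is [BLGGT], Theorem 4.2.1, transferred to totally real fields by the usual quadratic base change: $\rho$ and $\rho_0$ are potentially diagonalizable by [BLGGT], Lemma 1.4.3 and [GK], Lemma 4.4.1.

\begin{lema}\label{lema:safe}
If $\rb$ is large, then $\rb|_{G_F}$ satisfies the condition on the image in Theorem \ref{teo:MLT}. Consequently, if one side of a safe congruence is liftable to $F$, so is the other.
\end{lema}

\begin{proof}
Let $H$ be the simple group in the definition of large. The projective image of $G_{F'}$ meets $H$ in a normal subgroup of index at most $B<|H|$, so it contains $H$. Since $H$ is perfect and $F'(\zeta_p)/F'$ is abelian, the projective image of $G_{F'(\zeta_p)}\subset G_{F(\zeta_p)}$ also contains $H$. The second assertion now follows from case (a) if $p$ is odd, and from case (b) if $p=2$, the levels being odd.
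\end{proof}

We will use Ribet's theorem [R1]: if a newform $h$ of weight at least $2$ does not have CM, then for all sufficiently big $p$ and all $\lambda\mid p$ the image of $\rb_{h,\lambda}$ contains a conjugate of $\SL(2,\F_p)$.

Suppose that $k>2$. Choose $\lambda\mid p$ with $\rb_{f,\lambda}$ large, where $p>\max\{k,5\}$ is unramified in $F$ and prime to $N$. Then $f$ is congruent modulo $\lambda$ to a newform $f_0$ of weight $2$ and level dividing $Np$ (cf.\ [R2], Theorem 2.2). The nebentypus of $f_0$ reduces to $\chi^{k-2}\neq1$ on $I_p$. Hence $f_0$ is principal series at $p$, and $\rho_{f_0,\lambda}$ is potentially Barsotti--Tate. By case (c), $f$ is liftable if $f_0$ is. As $f_0$ has odd level and no CM, {\bf we may assume from now on that $f$ has weight $2$}.

To raise the level we use a theorem of Diamond and Taylor [DT]. In the form below it is also a special case of [BD], Th\'eor\`eme 3.2.2.

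\begin{teo}\label{teo:DT}
Let $h$ be a newform of weight $2$ and level $M$, let $t\geq7$ be a prime not dividing $M$, and let $\lambda\mid t$ be such that $\rb_{h,\lambda}$ is large. Let $q\nmid Mt$ be a prime and $\rho_q$ a lift of $\rb_{h,\lambda}|_{G_{\Q_q}}$ to characteristic $0$ with unramified determinant. Then $h$ is congruent modulo $\lambda$ to a newform of weight $2$ that has the type of $\rho_q$ at $q$ and the type of $h$ at every other prime.
\end{teo}

\begin{lema}\label{lema:raise}
Let $h_1,h_2$ be newforms of weight $2$ and odd level, without CM. Let $\Sigma$ be a finite set of primes containing $2$ and the primes dividing their levels. There exist primes $t>B$ and $q\equiv-1\pmod t$, both outside $\Sigma$, a character $\psi$ of $\F_{q^2}^\times$ of order $t$, and safe congruences $h_1\equiv h_1'$ and $h_2\equiv h_2'$, such that:
\begin{enumerate}
\item $q$ splits in every quadratic field whose ramified primes lie in $\Sigma$;
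\item $h_j'$ has type $\psi$ at $q$, and the type of $h_j$ at every other prime.
\end{enumerate}
\end{lema}

\begin{proof}
Take a prime $t>B$ outside $\Sigma$ that splits completely in $\Q(\sqrt{-1})$ and in both coefficient fields, and take $\lambda\mid t$. By Ribet's theorem we can choose $t$ so that the images of $\rb_j=\rb_{h_j,\lambda}$ lie between $\SL(2,\F_t)$ and $\GL(2,\F_t)$. Let $L$ be the field cut out by $(\PP(\rb_1),\PP(\rb_2),\chi)$, so that
$$\Gamma=\Gal(L/\Q)\subset\PGL(2,\F_t)\times\PGL(2,\F_t)\times\F_t^\times,$$
and let $c\in\Gamma$ be complex conjugation.

We claim that every quadratic subfield of $L$ is real. Put $H=\PSL(2,\F_t)$ and $\Delta=\Gamma\cap(H\times H\times\{1\})$. The group $\Delta$ contains $[\Gamma,\Gamma]$, so it surjects onto both factors $H$. By Goursat's lemma it is isomorphic to $H$ or $H\times H$, hence perfect. Choose $\gamma\in\Gamma$ whose last coordinate is a square root of $-1$. Both $\gamma^2$ and $c$ lie in $H\times H\times\{-1\}$, the latter because $\det\rb_j(c)=-1$ is a square in $\F_t$. Thus $c\in\gamma^2\Delta$, and every quadratic character of $\Gamma$ is trivial on $c$, as claimed.

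Let $K_\Sigma$ be the compositum of the quadratic fields in (1). By the claim, $c$ is trivial on $L\cap K_\Sigma$. Chebotarev's theorem therefore gives a prime $q\notin\Sigma\cup\{t\}$ that splits completely in $K_\Sigma$ and whose Frobenius in $\Gamma$ is conjugate to $c$. In particular $q\equiv-1\pmod t$, and the eigenvalues of $\rb_j(\Frob_q)$ have the form $\alpha_j,-\alpha_j$.

Fix $\psi$ of order $t$. It is trivial modulo $\lambda$. Extend it from $I_q$ to a finite order character $\eta_j$ of $G_{\Q_{q^2}}$ whose reduction sends $\Frob_q^2$ to $\alpha_j^2$. The representation of $G_{\Q_q}$ induced from $\eta_j$ lifts $\rb_j|_{G_{\Q_q}}$, and its restriction to $I_q$ is $\psi\oplus\psi^{-1}$. Theorem \ref{teo:DT} now provides $h_j'$.
\end{proof}

From now on, $\Sigma$ consists of $2$, $3$ and the primes dividing the levels of $f$ and $g$. Starting from $(f,g)$, apply the lemma three times in succession, with the sets
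$$\Sigma,\qquad\Sigma\cup\{t_1,q_1\},\qquad\Sigma\cup\{t_1,q_1,t_2,q_2\},$$
where $(t_i,q_i,\psi_i)$ is the output of the $i$-th application. We obtain newforms $f^*$ and $g^*$, joined to $f$ and $g$ respectively by safe congruences, and both of type $\psi_i$ at $q_i$ for $i=1,2,3$. The six primes $t_i,q_i$ are distinct. Put $Q=\{q_1,q_2,q_3\}$. Then:
\begin{itemize}
\item[$(*)$] $q_i$ splits in every quadratic field whose ramified primes lie in $\Sigma\cup(Q\setminus\{q_i\})$.
\end{itemize}
Indeed, by (1), the number $-1$, the primes in $\Sigma$ and the $q_j$ with $j<i$ are squares modulo $q_i$. In particular all the $q_i$ are $1$ modulo $4$, so by quadratic reciprocity the $q_j$ with $j>i$ are squares modulo $q_i$ too.

\section{{\it Fase Dos}}

Let $\cF$ be the set of newforms of weight $2$ that have type $\psi_i$ at $q_i$ for $i=1,2,3$, and whose level is odd and divisible only by primes in $\Sigma\cup Q$. We put no bound on the exponents of the odd primes of $\Sigma$ in the level. Both $f^*$ and $g^*$ belong to $\cF$.

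\begin{lema}\label{lema:large}
For every $h\in\cF$ and every $\lambda$, the representation $\rb=\rb_{h,\lambda}$ is large. Hence every congruence between members of $\cF$ is safe.
\end{lema}

\begin{proof}
Let $\lambda\mid p$, and choose $i$ with $p\notin\{t_i,q_i\}$. The restriction of $\rb$ to $I_{q_i}$ is the sum of two distinct characters $\bar\psi_i^{\pm1}$, which Frobenius interchanges. So $\rb$ is irreducible on $G_{\Q_{q_i}}$, and the projective image of $I_{q_i}$ has prime order $t_i>B$. This excludes $A_4$, $S_4$ and $A_5$ as the projective image of $\rb$. By Dickson's classification, that image is either conjugate to some $\PSL(2,\F_{p^r})$ or $\PGL(2,\F_{p^r})$, or dihedral of order $2n$ with $p\nmid n$. In the first case $t_i$ divides the order of $\PSL(2,\F_{p^r})$, so $\rb$ is large.

In the dihedral case, let $C$ be the cyclic subgroup of index $2$ and $K$ the corresponding quadratic field. Every element outside $C$ has order $2$, so $I_{q_i}$ maps into $C$. The group $G_{\Q_{q_i}}$ does not, because it acts irreducibly. Thus $q_i$ is inert in $K$.

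The primes ramified in $K$ lie in $\Sigma\cup Q\cup\{p\}$. Suppose that $p\notin\Sigma\cup Q$. Then $p\geq5$ and $p$ does not divide the level, so the semisimplification of $\rb|_{I_p}$ is $\chi\oplus1$ or $\omega_2\oplus\omega_2^p$, with $\omega_2$ a fundamental character of level $2$ (cf.\ [E], Theorems 2.5 and 2.6). As $p\nmid2n$, the projective image of $I_p$ is cyclic of order $p-1$ or $p+1$. This order exceeds $2$, so $I_p$ maps into $C$ and $p$ is unramified in $K$.

In all cases, then, the primes ramified in $K$ lie in $\Sigma\cup(Q\setminus\{q_i\})$. By $(*)$ the prime $q_i$ splits in $K$, a contradiction.
\end{proof}

\section{{\it Fase Final}}

Let $D$ be the definite quaternion algebra over $\Q$ of discriminant $q_1q_2q_3$, and $R$ a maximal order. Let $\widehat D^\times$ be the group of its finite ideles, so that $X=D^\times\backslash\widehat D^\times$ is compact. Put
$$S=\Sigma\setminus\{2\},\qquad D_S^\times=\prod_{\ell\in S}D_\ell^\times,\qquad U^S=\prod_{\ell\notin S}R_\ell^\times.$$
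The residue field of $R_{q_i}$ is $\F_{q_i^2}$, so $\theta=\psi_1\psi_2\psi_3$ defines a character of $U^S$. Let $V$ be the space of locally constant functions $\phi:X\to\C$ such that
$$\phi(xu)=\theta(u)\phi(x)\qquad(u\in U^S),$$
with the inner product given by an invariant measure on $X$. The group $D_S^\times$ acts on $V$ by right translation. It commutes with the Hecke operators $T_\ell$, $\ell\notin S\cup Q$, each of which is a sum of $\ell+1$ right translations. We need two classical facts.

\medskip
\noindent{\bf Jacquet--Langlands}: $V$ is an orthogonal direct sum $\bigoplus_{h\in\cF}V_h$, where $V_h$ is nonzero, is stable under $D_S^\times$, and $T_\ell$ acts on it by $a_\ell(h)$.

Indeed, an automorphic representation of $D^\times$ that is trivial at infinity contributes to $V$ exactly when it is unramified outside $S\cup Q$ and its component at each $q_i$ contains the character $\psi_i$ of $R_{q_i}^\times$. Since $\psi_i\neq\psi_i^{q_i}$, it is not one-dimensional, so it corresponds to a newform of weight $2$ ([JL], \S16). Under the local correspondence the condition at $q_i$ says that this newform has type $\psi_i$ ([BH], \S\S54 and 56). Conversely, every $h\in\cF$ transfers to $D^\times$, being supercuspidal at the $q_i$.

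\medskip
\noindent{\bf Strong approximation}: $\widehat D^\times=D^\times\cdot D_S^\times U^S$.

Indeed, every finite idele of $\Q$ is the reduced norm of an element of $D^\times\prod_\ell R_\ell^\times$. So it suffices to treat ideles of reduced norm $1$, and for these the strong approximation theorem applies, because $D$ is split at $3\in S$ ([V], III.4.3).

\begin{prop}\label{prop:conn}
Any two members $h_1,h_2$ of $\cF$ are joined by a chain of congruences between members of $\cF$.
\end{prop}

\begin{proof}
By strong approximation, a nonzero function in $V_{h_j}$ is nonzero at some point of $D_S^\times$. Translating by that point, we get $\phi_j\in V_{h_j}$ with $\phi_j(1)\neq0$. Choose a compact open subgroup $U_S\subset D_S^\times$ fixing $\phi_1$ and $\phi_2$. Put $U=U_SU^S$, and extend $\theta$ to $U$ trivially on $U_S$. Since $\phi_1(1)\neq0$, the character $\theta$ is trivial on $D^\times\cap U$. We may therefore define $\delta\in V$ by
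$$\delta(du)=\theta(u)\quad(d\in D^\times,\ u\in U),\qquad\delta=0\ \text{ outside }D^\times U.$$
Scale the measure so that the support of $\delta$ has volume $1$. Then $\langle\phi,\delta\rangle=\phi(1)$ for every $\phi\in V$ fixed by $U_S$.

Write $\delta=\sum_{h\in\Lambda}\delta_h$, with $\Lambda\subset\cF$ finite and $0\neq\delta_h\in V_h$. Both $h_1$ and $h_2$ lie in $\Lambda$, because $\langle\phi_j,\delta\rangle\neq0$. Let $A$ be the set of members of $\Lambda$ that can be joined to $h_1$ by congruences within $\Lambda$. We suppose that $A\neq\Lambda$, and study the number
$$m=\sum_{h\in A}\delta_h(1).$$

{\it Positivity.} Each $\delta_h$ is fixed by $U_S$, so
$$\delta_h(1)=\langle\delta_h,\delta\rangle=\langle\delta_h,\delta_h\rangle>0,\qquad\sum_{h\in\Lambda}\delta_h(1)=\delta(1)=1.$$
Hence $0<m<1$. Now let $\sigma$ be an automorphism of $\C$, and replace each $\psi_i$ by $\sigma\circ\psi_i$ in the definition of $V$. In the new space $\sigma\circ\delta$ plays the role of $\delta$. The functions $\sigma\circ\delta_h$ are Hecke eigenfunctions with distinct systems of eigenvalues (by strong multiplicity one), so they are again orthogonal. The same computation gives $0<\sigma(m)<1$.

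{\it Integrality.} Let $h\in A$ and $h'\in\Lambda\setminus A$. The differences $a_\ell(h)-a_\ell(h')$, for $\ell\notin S\cup Q$, generate the unit ideal of $\Zbar$. For if they all lay in a maximal ideal $\lambda$, then $\rb_{h,\lambda}$ and $\rb_{h',\lambda}$ would have the same trace. Being irreducible by Lemma \ref{lema:large}, they would be isomorphic, and $h'$ would belong to $A$. So there is a finite sum $\sum_\ell b_\ell\,(a_\ell(h)-a_\ell(h'))=1$ with $b_\ell\in\Zbar$. The operator $e_{h,h'}=\sum_\ell b_\ell\,(T_\ell-a_\ell(h'))$ acts as $1$ on $V_h$ and as $0$ on $V_{h'}$. Therefore
$$e=1-\prod_{h\in A}\Big(1-\prod_{h'\in\Lambda\setminus A}e_{h,h'}\Big)$$
satisfies $e\delta=\sum_{h\in A}\delta_h$. Since $e$ is a polynomial in the $T_\ell$ with coefficients in $\Zbar$, and $\delta$ takes values in $\Zbar$, we find that $m=(e\delta)(1)$ is an algebraic integer.

The product of the conjugates of $m$ is thus a rational integer strictly between $0$ and $1$. This is absurd, so $A=\Lambda$ and $h_2\in A$.
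\end{proof}

We can now finish the proof of Theorem \ref{teo:main}. The form $g$ corresponds to the elliptic curve $E:y^2+y=x^3-x^2$, whose mod $3$ representation has image $\GL(2,\F_3)$ (cf.\ [Se], \S5.5). The image of $G_{F'}$ is a normal subgroup, and it contains an element of determinant $-1$ because $F'$ is totally real. Every proper normal subgroup of $\GL(2,\F_3)$ lies in $\SL(2,\F_3)$, so $G_{F'}$, and with it $G_F$, has full image. In particular $G_{F(\zeta_3)}$ acts absolutely irreducibly on $E[3]$. An elliptic curve over a totally real field with this property is modular, by the Langlands--Tunnell theorem and the M.L.T.\ of [BD] (cf.\ [FLS], Theorem 3). So $g$ is liftable to $F$.

{\it Fase Uno} joins $g$ to $g^*$ and $f^*$ to $f$ by safe congruences. Proposition \ref{prop:conn} joins $g^*$ to $f^*$ by congruences, and these are safe by Lemma \ref{lema:large}. Applying Lemma \ref{lema:safe} at each link, we conclude that $f$ is liftable to $F$. \hfill\rule{2mm}{2mm}

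\section{Elementary consequences}

Lemma \ref{lema:raise}, Lemma \ref{lema:large} and Proposition \ref{prop:conn} are valid for any bound $B\geq60$, and they use no special property of the form of level $11$. They give a statement in which $F$ does not appear.

\begin{coro}
For any $B\geq60$, any two newforms of weight $2$ and odd level without CM are joined by a chain of safe congruences.
\end{coro}

The parity of the level can be dispensed with at the price of a deeper M.L.T.

\begin{coro}
If $F$ is totally real and $2$ splits completely in $F$, every newform of weight at least $2$ is liftable to $F$.
\end{coro}

\begin{proof}
By Tung's theorem [T], case (b) of Theorem \ref{teo:MLT} remains true when $\rho$ is only potentially semistable with Hodge--Tate weights $\{0,1\}$ above $2$. Repeat the proof without the requirement that levels be odd, and take $S=\Sigma$ in {\it Fase Final}.
\end{proof}

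\section{Bibliography}
{\small\setlength{\parindent}{0pt}\setlength{\parskip}{2pt}

[BLGGT] Barnet-Lamb, T., Gee, T., Geraghty, D., Taylor, R., {\it Potential automorphy and change of weight}, Annals of Math. {\bf 179} (2014) 501--609

[BD] Breuil, C., Diamond, F., {\it Formes modulaires de Hilbert modulo $p$ et valeurs d'extensions entre caract\`eres galoisiens}, Ann. Sci. \'Ec. Norm. Sup\'er. {\bf 47} (2014) 905--974

[BH] Bushnell, C., Henniart, G., {\it The local Langlands conjecture for $\GL(2)$}, Grundlehren {\bf 335}, Springer (2006)

[C] Carayol, H., {\it Sur les repr\'esentations $\ell$-adiques associ\'ees aux formes modulaires de Hilbert}, Ann. Sci. \'Ec. Norm. Sup\'er. {\bf 19} (1986) 409--468

[CNT] Clozel, L., Newton, J., Thorne, J., {\it Non-abelian base change for symmetric power liftings of holomorphic modular forms}, arXiv:2312.01774

[DT] Diamond, F., Taylor, R., {\it Lifting modular mod $\ell$ representations}, Duke Math. J. {\bf 74} (1994) 253--269

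[D1] Dieulefait, L., {\it Langlands base change for $\GL(2)$}, Annals of Math. {\bf 176} (2012) 1015--1038

[D2] Dieulefait, L., {\it Automorphy of ${\rm Symm}^5(\GL(2))$ and base change}, J. Math. Pures Appl. {\bf 104} (2015) 619--656

[DG] Dieulefait, L., Guill\'an-Rial, J., {\it Langlands base change for Hilbert modular forms over five real quadratic fields}, arXiv:2612.48876

[DP] Dieulefait, L., Pacetti, A., {\it Connectedness of Hecke algebras and the Rayuela conjecture: a path to functoriality and modularity}, arXiv:1402.6270

[E] Edixhoven, B., {\it The weight in Serre's conjectures on modular forms}, Invent. Math. {\bf 109} (1992) 563--594

[FLS] Freitas, N., Le Hung, B., Siksek, S., {\it Elliptic curves over real quadratic fields are modular}, Invent. Math. {\bf 201} (2015) 159--206

[GK] Gee, T., Kisin, M., {\it The Breuil--M\'ezard conjecture for potentially Barsotti--Tate representations}, Forum Math. Pi {\bf 2} (2014) e1

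[HM] Hida, H., Maeda, Y., {\it Non-abelian base change for totally real fields}, Pacific J. Math. {\bf 181} (1997) 189--217

[JL] Jacquet, H., Langlands, R., {\it Automorphic forms on $\GL(2)$}, Lecture Notes in Math. {\bf 114}, Springer (1970)

[KW] Khare, C., Wintenberger, J.-P., {\it Serre's modularity conjecture (I)}, Invent. Math. {\bf 178} (2009) 485--504

[Ki] Kisin, M., {\it Modularity of $2$-adic Barsotti--Tate representations}, Invent. Math. {\bf 178} (2009) 587--634

[Kn] Kneser, M., {\it Zur Theorie der Kristallgitter}, Math. Annalen {\bf 127} (1954) 105--106

[L] Langlands, R., {\it Base change for $\GL(2)$}, Annals of Math. Studies {\bf 96}, Princeton U. P. (1980)

[M] Mazur, B., {\it Modular curves and the Eisenstein ideal}, Publ. Math. IH\'ES {\bf 47} (1977) 33--186

[R1] Ribet, K., {\it On $\ell$-adic representations attached to modular forms II}, Glasgow Math. J. {\bf 27} (1985) 185--194

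[R2] Ribet, K., {\it Report on mod $\ell$ representations of $\Gal(\overline{\Q}/\Q)$}, in Motives, Proc. Sympos. Pure Math. {\bf 55}, Part 2 (1994) 639--676

[Sa] Saito, T., {\it Modular forms and $p$-adic Hodge theory}, Invent. Math. {\bf 129} (1997) 607--620

[Se] Serre, J.-P., {\it Propri\'et\'es galoisiennes des points d'ordre fini des courbes elliptiques}, Invent. Math. {\bf 15} (1972) 259--331

[T] Tung, S.-N., {\it On the modularity of $2$-adic potentially semi-stable deformations}, Math. Z. {\bf 298} (2021) 107--159

[V] Vign\'eras, M.-F., {\it Arithm\'etique des alg\`ebres de quaternions}, Lecture Notes in Math. {\bf 800}, Springer (1980)
\par}

\end{document}
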